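\documentclass{llncs}
\usepackage{amsmath,amssymb}

\def\lra{\longrightarrow}
\def\lla{\longleftarrow}
\newcommand{\R}{{\cal R}}
\newcommand{\T}{{\cal T}}
\newcommand{\HH}{{\cal H}}
\newcommand{\LL}{{\cal L}}
\newcommand{\M}{{\cal M}}
\newcommand{\Run}{\mathit{Run}}
\newcommand{\push}{\mathit{push}}
\newcommand{\liar}{\mathit{liar}}
\newcommand{\Thm}{\mathit{Th}}
\newcommand{\ff}{\mathit{ff}}
\newcommand{\Good}{\mathit{Good}}
\newcommand{\Chain}{\mathit{Chain}}
\newcommand{\Val}{\mathit{Val}}
\newcommand{\Ok}{\mathit{Ok}}
\newcommand{\Ax}{\mathit{Ax}}
\newcommand{\fst}{\mathit{fst}}
\newcommand{\code}[1]{\ulcorner #1 \urcorner}

\begin{document}

\title{Which Theories Can Do Without Axioms?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We show that every consistent theory of classical predicate logic, in a
countable language, can be presented in deduction modulo by a confluent and
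terminating rewrite system, with no axioms and no polarities, for which proofs
strongly normalize and cuts can be eliminated. The system can be taken finite
when the theory is recursively enumerable in a finite language, as is
Zermelo-Fraenkel set theory. The presentation is a conservative extension, and
we show that new symbols cannot be avoided.
\end{abstract}

In deduction modulo \cite{DHK}, the axioms of a theory are traded for rewrite
rules. Whether anything is gained depends on the rules. Consider the two axioms
$\exists x~P(x)$ and $\exists x~\neg P(x)$. With two new constants, we can
replace them by
$$P(a) \lra \neg \bot \qquad\qquad P(b) \lra \bot$$
The theorems that mention neither $a$ nor $b$ are the same as before, and the
rules have three useful properties.
\begin{itemize}
\item They are confluent and terminating, so that the computation steps of a
proof can be checked by an algorithm.
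\item All natural deduction proofs are strongly normalizable.
\item The cut rule is admissible in sequent calculus, which is what proof search
methods need to be complete.
\end{itemize}
No inconsistent theory can be presented in this way. The question is whether
there is any other obstacle.

G.~Dowek \cite{Dowek} has proved that a consistent propositional theory can be
presented by {\em polarized} rules, some acting on negative occurrences and the
others on positive ones, in such a way that the two rewriting relations
commute, proofs normalize and cut is admissible. These rules need not
terminate. He left open the case of predicate logic, that of set theory in
particular, and the question of which theories can do without polarities. The
characterization of the theories that can be expressed with rules alone is
raised again in \cite{Arith,Theories}.

The closest general result is due to G.~Burel \cite{Burel11}: every finite
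consistent first-order theory has a presentation by rewrite rules for which cut
is admissible. Admissibility can also be restored by completion or saturation
\cite{BurelKirchner,Burel14}. These results do not provide a confluent and
terminating system, nor the normalization of proofs, which does not follow from
the admissibility of cut \cite{Hermant}. Normalizing presentations have been
designed for particular theories, among them arithmetic \cite{Arith} and
Zermelo set theory, without replacement \cite{DowekMiquel}. These two
presentations are constructive and, like our example, they add symbols to the
language.

In this paper we obtain all three properties for every consistent classical
theory in a countable language, without polarities (Theorem \ref{main}).
Finitely many rules are enough for a recursively enumerable theory in a finite
language (Corollary \ref{finite}). We then ask whether the language can be left
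unchanged, and the answer is negative. In a finite relational language, a
theory has a confluent presentation with admissible cut exactly when it is
consistent and finitely axiomatizable (Theorem \ref{same}). And the two axioms
above have no normalizing presentation in their own language, even by commuting
polarized rules (Theorem \ref{counter}).

The propositional construction of \cite{Dowek} orients each clause according to
a model chosen in advance. A model of a first-order theory need not be
computable, so we let the rules define one. We first handle Horn clauses, with
a liar paradox that would be set off only by a refutation of the clauses. On
top of a suitable Horn theory, we then carry out a proof of the completeness
theorem. Formalizing this proof is an idea of Hilbert and Bernays, developed by
Feferman \cite{Feferman}. That Solovay's shortening of cuts \cite{HajekPudlak}
can replace induction in it is known from the study of weak arithmetics
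\cite{Visser}. Finally, we pass from this one model to all models with
L\"owenheim's formula, which yields a most general Boolean unifier from a
particular one \cite{MartinNipkow}.

\section{Well-founded rewrite systems}

Languages are one-sorted and countable. Equality, when present, is an ordinary
predicate symbol whose axioms belong to the theory. We write $\neg A$ for $A
\Rightarrow \bot$. Provability, consistency and models are classical unless we
say otherwise.

A {\em rule} is a pair $P \lra A$, where $P$ is atomic and every free variable
of $A$ occurs in $P$. It rewrites the instances of $P$ at all occurrences. In
the terminology of \cite{Dowek} it is both negative and positive, so that
commutation is confluence. We never rewrite terms. The deduction rules, the
proof-terms and their reduction $\triangleright$ are those of \cite{Dowek},
extended to quantifiers as in \cite{DowekWerner}.

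A {\em model} of a rewrite system $\R$ is a model of the universal closures of
the propositions $P \Leftrightarrow A$, for $P \lra A$ in $\R$. By the
equivalence lemma \cite{DHK,Dowek} and the completeness theorem, a closed
proposition is provable modulo a confluent system $\R$ if and only if it holds
in all models of $\R$.

We say that {\em proofs normalize} modulo $\R$ if every proof-term of natural
deduction modulo $\R$, in any context, is strongly normalizable. Instances of
the excluded middle count as hypotheses here. We say that {\em cut is
admissible} if every sequent provable in the classical sequent calculus modulo
$\R$ has a cut free proof.

\begin{definition}[Presentation]
Let $\T$ be a theory in a language $\LL$. A rewrite system $\R$, in a language
containing $\LL$, {\em presents} $\T$ if a closed proposition of $\LL$ is
provable modulo $\R$, without axioms, exactly when it is provable in $\T$.
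\end{definition}

\begin{definition}[Well-founded system]
A system is {\em non overlapping} if no atom is an instance of the left hand
sides of two distinct rules.

Let $P \lra A$ be a rule, written so that no bound variable of $A$ occurs in
$P$. If $Q$ is an atomic sub-formula of $A$ and $\theta$ is a substitution,
which may also act on the variables bound in $A$, we say that $\theta P$ {\em
calls} $\theta Q$. A system is {\em well-founded} if it is non overlapping and
has no infinite sequence of calls.
\end{definition}

Conditions of this kind are familiar, see for instance the order condition of
\cite{Hermant}. To exploit ours we use the following results of Dowek and
Werner \cite{DowekWerner}. A {\em pre-model} of $\R$ is a structure in which
the predicate symbols take reducibility candidates as values, and in which the
two sides of each rule denote the same candidate under every valuation. If a
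confluent system has a pre-model, then proofs normalize and cuts can be
eliminated in the intuitionistic sequent calculus. If the system obtained by
applying the light double negation to its right hand sides has a pre-model,
then cut is admissible. All we need to know about this translation is that it
only inserts double negations.

\begin{proposition}\label{wf}
A non overlapping system is confluent. If $\R$ is well-founded, then
\begin{enumerate}
\item $\R$ terminates,
\item every assignment of truth values to the irreducible atoms extends to a
model of $\R$ whose domain is the algebra of all terms, open or closed,
\item proofs normalize, and cuts can be eliminated in both the classical and
the intuitionistic sequent calculus.
\end{enumerate}
\end{proposition}

\begin{proof}
Without overlap, two distinct rewriting steps from a proposition act on
distinct occurrences of atoms, and they can be joined in one step on each side.
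This gives confluence.

If $\R$ is well-founded, each atom has an ordinal rank for the calling
relation, invariant under renaming of variables. A rewriting step replaces an
atom by finitely many atoms of smaller rank. The multiset of ranks decreases,
so $\R$ terminates.

A reducible atom is $\theta P$ for a unique rule $P \lra A$ and a unique
substitution $\theta$ of the variables of $P$. Define its value to be that of
$A$ under the valuation $\theta$, with quantifiers ranging over terms. This
value depends only on those of the atoms called by $\theta P$, so we have a
definition by well-founded recursion. This proves the second point. The same
recursion, with reducibility candidates as values, gives a pre-model. Inserting
double negations does not change the calls, so the translated system has a
pre-model too. \qed
\end{proof}

\section{Expressing Horn clauses}

A {\em Horn clause} is a closed proposition
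$$\forall \vec x~(B_1 \wedge \dots \wedge B_n \Rightarrow B_0)$$
where $n \geq 0$, $B_1, \dots, B_n$ are atomic and $B_0$ is atomic or $\bot$.

\begin{definition}
Let $\HH$ be a set of Horn clauses. For each predicate symbol $Q$ of $\HH$ we
take a new function symbol $\dot Q$, and we write $\code{Q(\vec t)}$ for $\dot
Q(\vec t)$. We also take a constant $\code{\bot}$, function symbols $\push$ and
$\liar$, a predicate symbol $\Run$ and, for each clause, a function symbol $c$
of its own. The system $\R_{\HH}$ consists of the rules
\begin{align}
&\Run(\push(c(\vec x,p_1,\dots,p_n),\code{B_0},k)) \notag\\
&\qquad\qquad \lra \Run(\push(p_1,\code{B_1},\dots \push(p_n,\code{B_n},k)\dots))
\label{check}\\
&\Run(\liar(p)) \lra \neg \Run(\push(p,\code{\bot},\liar(p))) \label{liar}\\
&Q(\vec x) \lra \exists p~\forall k~(\Run(\push(p,\dot Q(\vec x),k))
\Leftrightarrow \Run(k)) \label{holds}
\end{align}
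with one rule (\ref{check}) for each clause and one rule (\ref{holds}) for each
$Q$. When $n = 0$, the right hand side of (\ref{check}) is $\Run(k)$.
\end{definition}

The argument of $\Run$ is a stack of claims of the form ``$p$ is a derivation
of $B$''. Rule (\ref{check}) checks one inference, and rule (\ref{holds}) says
that an atom holds when some claim about it can be removed from the top of any
stack. Rule (\ref{liar}) becomes paradoxical if this can be done for $\bot$.

\begin{proposition}\label{horn}
Every clause of $\HH$ has a constructive proof modulo $\R_{\HH}$. If $\HH$ is
consistent, then $\R_{\HH}$ is well-founded, whatever other function symbols
the language contains.
\end{proposition}

\begin{proof}
Assume the premises $B_1, \dots, B_n$ of a clause, and let $p_1, \dots, p_n$ be
the witnesses given by (\ref{holds}). Put $p = c(\vec x,p_1,\dots,p_n)$. Using
(\ref{check}) and then the $n$ equivalences in turn, we get
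$$\forall k~(\Run(\push(p,\code{B_0},k)) \Leftrightarrow \Run(k))$$
If $B_0$ is atomic, it follows by (\ref{holds}). If $B_0$ is $\bot$, we take $k
= \liar(p)$. By (\ref{liar}) the equivalence then has the form $X
\Leftrightarrow \neg X$, which yields $\bot$.

The system is clearly non overlapping. Suppose that $\HH$ has a model.
Interpret all the other function symbols arbitrarily in it, and fix a
valuation. Call a term {\em false} if it is $\code{\bot}$, or $\code{B}$ for an
atom $B$ that is false under this valuation. Every term can be written uniquely
as
$$\push(p_1,a_1,\dots \push(p_m,a_m,b) \dots)$$
where $m \geq 0$ and $b$ does not begin with $\push$. Its {\em weight} is the
sum of the sizes of the $p_i$. It is {\em blocked} if some $a_i$ is false.

Rule (\ref{check}) decreases the weight of the argument of $\Run$. It also
keeps a blocked argument blocked, because an instance of a clause with a false
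conclusion has a false premise. Rule (\ref{liar}) does not apply to a blocked
argument, since it requires $m = 0$, and it produces a blocked one. Hence a
sequence of calls uses (\ref{liar}) at most once. It can use (\ref{holds}) only
at its first step, and it cannot use (\ref{check}) infinitely many times in a
row. It is therefore finite. \qed
\end{proof}

\section{Defining a model}

In this section, $\T$ is a set of axioms $\forall \vec x~C$ in a language
$\LL$, each $C$ being quantifier free and written with $\Rightarrow$ and $\bot$
only. We look for propositions $P^{\circ}(\vec x)$ such that the axioms become
provable when each predicate symbol $P$ is replaced by $P^{\circ}$. All the
symbols we introduce are new.

\subsection{Codes}

We take constants $0$, $1$, $\ff$, binary function symbols $+$, $\times$,
$\supset$, a unary function symbol $e$, a binary predicate symbol $\approx$ and
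a unary one $\Thm$. Informally, $e(n)$ is the atom with number $n$, the symbols
$\supset$ and $\ff$ are the connectors on codes, and $\Thm$ is provability. We
write $\overline{a}$ for $a \supset \ff$, and $[u,v]$ for $(u+v) \times (u+v)
+ u + 1$.

Give the function and predicate symbols $s$ of $\LL$ distinct numerals $\#s$,
and put
$$\hat s(x_1,\dots,x_r) = [\#s,[x_1,\dots[x_r,0]\dots]]$$
On natural numbers, $[u,v]$ determines $u$ and $v$ and exceeds both. Thus $\hat
s(\vec m)$ determines $s$ and $\vec m$, and exceeds each $m_i$. For a term $t$
of $\LL$, let $\hat t$ be obtained by replacing each function symbol $f$ by
$\hat f$. For a quantifier free proposition $C$, let $\hat C$ be the term
obtained by replacing $\Rightarrow$ by $\supset$, $\bot$ by $\ff$, and each
atom $P(t_1,\dots,t_r)$ by $e(\hat P(\hat t_1,\dots,\hat t_r))$.

\begin{definition}
The Horn theory $\HH(\T)$ consists of the universal closures of
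\begin{itemize}
\item the clauses stating that $\approx$ is an equivalence relation compatible
with $+$ and $\times$, and the axioms of commutative semirings written with
$\approx$,
\item $\Thm(a \supset (b \supset a))$, \
$\Thm((a \supset (b \supset c)) \supset ((a \supset b) \supset (a \supset c)))$, \
$\Thm(\overline{\overline{a}} \supset a)$,
\item $\Thm(a \supset b) \wedge \Thm(a) \Rightarrow \Thm(b)$ \ and \
$\Thm(\ff) \Rightarrow \bot$,
\item $x \approx y \Rightarrow \Thm(e(x) \supset e(y))$,
\item $\Thm(\hat C)$, for each axiom $\forall \vec x~C$ of $\T$.
\end{itemize}
\end{definition}

\begin{proposition}\label{cons}
If $\T$ is consistent, so is $\HH(\T)$.
\end{proposition}

\begin{proof}
Let $\M$ be a model of $\T$. Define $h : \mathbb{N} \to \M$ by recursion, with
$h(\hat f(\vec m)) = f^{\M}(h(\vec m))$ and arbitrary values on the other
numbers. Interpret $0$, $1$, $+$, $\times$ as usual in $\mathbb{N}$ and
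$\approx$ as equality. Let $e(n)$ be $1$ if $n = \hat P(\vec m)$ with
$P^{\M}(h(\vec m))$ true, and $0$ otherwise. Let $\ff$ be $0$. Let $a \supset
b$ be $0$ if $a \neq 0$ and $b = 0$, and $1$ otherwise. Let $\Thm(a)$ mean $a
\neq 0$. Then $\Thm(\hat C)$ holds at $\vec m$ exactly when $C$ holds in $\M$
at $h(\vec m)$, and all the clauses are true. \qed
\end{proof}

\subsection{Completion}

We now decide the atoms $e(0), e(1), \dots$ one after the other. We take two
binary predicate symbols $S$ and $\prec$, the abbreviations
\begin{align*}
m \sqsubseteq n &\quad\mbox{for}\quad \forall a~(S(m,a) \Rightarrow S(n,a))\\
m \sim n &\quad\mbox{for}\quad m \approx n \wedge m \sqsubseteq n \wedge n \sqsubseteq m\\
m \preceq n &\quad\mbox{for}\quad m \prec n \vee m \sim n
\end{align*}
and the rules
\begin{align}
S(0,a) &\lra \Thm(a) \label{szero}\\
S(n+1,a) &\lra S(n,a) \vee (\neg S(n,\overline{e(n)}) \wedge S(n,e(n) \supset a))
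\label{ssucc}\\
m \prec 0 &\lra \bot \label{lzero}\\
m \prec n+1 &\lra m \preceq n \label{lsucc}
\end{align}

Until the end of the section, we work in an arbitrary model of $\HH(\T)$ and of
the rules (\ref{szero})--(\ref{lsucc}). No induction principle is available in
it. We identify a proposition with one free variable with the set it defines,
and we put $S_n = \{a \mid S(n,a)\}$.

A {\em filter} is a set that includes $\Thm$, does not contain $\ff$, and
contains $b$ whenever it contains $a$ and $a \supset b$. The three schemes in
$\HH(\T)$ are complete for classical propositional logic, so a filter contains
all instances of tautologies in $\supset$ and $\ff$. The statement ``$S_n$ is a
filter'' is a first-order proposition. We define
\begin{align*}
\Good(n) &\quad\mbox{as}\quad \mbox{``$S_n$ is a filter''} \wedge 0 \preceq n
\wedge \forall m~(m \prec n \Rightarrow m \sqsubseteq n \wedge m+1 \preceq n)\\
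\Chain(n) &\quad\mbox{as}\quad \Good(n) \wedge
\forall m~(\Good(m) \Rightarrow n \preceq m \vee m \sqsubseteq n)\\
W(a) &\quad\mbox{as}\quad \exists n~(\Chain(n) \wedge S(n,a))\\
I(x) &\quad\mbox{as}\quad \exists n~(\Chain(n) \wedge x \approx n)
\end{align*}

\begin{proposition}\label{filter}
The set $I$ contains $0$ and is closed under $x \mapsto x+1$ and under
$\approx$. The set $W$ is a filter, and it contains $e(x)$ or
$\overline{e(x)}$ for each $x$ in $I$.
\end{proposition}

\begin{proof}
We always have $n \sqsubseteq n+1$. Suppose that $S_n$ is a filter. We first
note two facts.
\begin{itemize}
\item[(a)] $S_{n+1}$ is a filter containing $e(n)$ or $\overline{e(n)}$.
Indeed, if $\overline{e(n)} \in S_n$, then $S_{n+1} = S_n$. Otherwise $S_{n+1}
= \{a \mid (e(n) \supset a) \in S_n\}$, by the first scheme. This set contains
$e(n)$, omits $\ff$, and is closed under modus ponens by the second scheme.
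\item[(b)] If $m \sim n$, then $m+1 \sim n+1$. Indeed, the filter $S_m = S_n$
contains $e(m) \supset e(n)$ and $e(n) \supset e(m)$. So, for every $a$, it
contains $e(m) \supset a$ if and only if it contains $e(n) \supset a$. Thus
$S_{m+1} = S_{n+1}$, and we also have $m+1 \approx n+1$.
\end{itemize}

We have $\Good(0)$ by (\ref{szero}) and (\ref{lzero}). Assume $\Good(n)$. Then
$S_{n+1}$ is a filter by (a), and $0 \prec n+1$ by (\ref{lsucc}). Let $m \prec
n+1$, that is, $m \prec n$ or $m \sim n$. In both cases $m \sqsubseteq n
\sqsubseteq n+1$. In the first case $m+1 \preceq n$, hence $m+1 \prec n+1$. In
the second, $m+1 \sim n+1$ by (b). Thus $\Good(n+1)$.

We have $\Chain(0)$, as $0 \preceq m$ for every good $m$. Assume $\Chain(n)$
and let $m$ be good. If $m \sqsubseteq n$, then $m \sqsubseteq n+1$. Otherwise
$n \preceq m$ and $n \sim m$ fails, so $n \prec m$, and $\Good(m)$ gives $n+1
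\preceq m$. Thus $\Chain(n+1)$. The claims about $I$ follow.

When $m$ is good, $n \preceq m$ implies $n \sqsubseteq m$. So the filters $S_n$
with $\Chain(n)$ form a non empty family, totally ordered by inclusion, and
their union $W$ is a filter. If $\Chain(n)$ and $x \approx n$, then $W$
includes $S_{n+1}$, so it contains $e(n)$ or $\overline{e(n)}$. As it also
contains $e(n) \supset e(x)$ and $e(x) \supset e(n)$, it contains $e(x)$ or
$\overline{e(x)}$. \qed
\end{proof}

\subsection{Shortening}

The set $I$ need not be closed under the operations $\hat s$. Following
Solovay, we define
$$J(x) ~~\mbox{as}~~ \forall y~(I(y) \Rightarrow I(y+x)) \qquad\qquad
K(x) ~~\mbox{as}~~ \forall y~(J(y) \Rightarrow J(y \times x))$$

\begin{proposition}\label{model}
The quotient $K/{\approx}$ is a model of $\T$, when each $f$ is interpreted by
$\hat f$ and each $P(\vec m)$ by $W(e(\hat P(\vec m)))$.
\end{proposition}

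\begin{proof}
Like $I$, the sets $J$ and $K$ are closed under $\approx$. The set $J$ contains
$0$ and $1$. It is closed under $+$ by associativity, and taking $y = 0$ shows
that $J \subseteq I$. The set $K$ contains $0$ and $1$. It is closed under
$\times$ by associativity, and under $+$ by distributivity and the closure of
$J$ under $+$. Taking $y = 1$ shows that $K \subseteq J$. Thus $K$ is a non
empty subset of $I$ closed under all the $\hat s$. These operations respect
$\approx$, and so does the proposition $W(e(x))$. The structure is therefore
well defined.

Give the variables values in $K$. For every quantifier free $C$, the filter $W$
contains $\hat C$ if $C$ is true in the structure, and it contains $\hat C
\supset \ff$ if $C$ is false. For atoms this is Proposition \ref{filter}. The
general case follows by induction on $C$, with the tautologies $\overline{\ff}$,
$\overline{a} \supset (a \supset b)$, $b \supset (a \supset b)$ and $a \supset
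(\overline{b} \supset \overline{a \supset b})$. If $\forall \vec x~C$ is an
axiom, then $W$ contains $\hat C$. As it omits $\ff$, the proposition $C$ is
true. \qed
\end{proof}

\subsection{Evaluation}

The quantifiers of $\T$ must range over all objects, and the function symbols
of $\LL$ must stand for themselves. So we define a homomorphism from the whole
domain to $K/{\approx}$. We take a binary predicate symbol $\Val$, the
abbreviations
\begin{align*}
\Ok(x) &\quad\mbox{for}\quad \exists n~(K(n) \wedge
\forall m~(\Val(x,m) \Leftrightarrow m \approx n))\\
V(x,m) &\quad\mbox{for}\quad (\Ok(x) \wedge \Val(x,m)) \vee
(\neg \Ok(x) \wedge m \approx 0)\\
P^{\circ}(\vec x) &\quad\mbox{for}\quad \exists \vec m~
(\textstyle\bigwedge_i V(x_i,m_i) \wedge W(e(\hat P(\vec m))))
\end{align*}
and, for each function symbol $f$ of $\LL$, constants included, the rule
\begin{equation}
\Val(f(\vec x),n) \lra \exists \vec m~(\textstyle\bigwedge_i V(x_i,m_i) \wedge
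n \approx \hat f(\vec m)) \label{val}
\end{equation}

\begin{proposition}\label{default}
In every model of $\HH(\T)$ and of the rules (\ref{szero})--(\ref{val}), the
axioms of $\T$ hold when each $P$ is replaced by $P^{\circ}$.
\end{proposition}

\begin{proof}
Whether $\Ok(x)$ holds or not, the set $v(x) = \{m \mid V(x,m)\}$ is an element
of $K/{\approx}$. By (\ref{val}), the set $\{n \mid \Val(f(\vec x),n)\}$ is the
element $\hat f(v(\vec x))$ of $K/{\approx}$. Hence $\Ok(f(\vec x))$ holds and
$v(f(\vec x)) = \hat f(v(\vec x))$. Moreover, $P^{\circ}(\vec x)$ holds exactly
when $P$ holds at $v(\vec x)$ in $K/{\approx}$. So a quantifier free
proposition, read with the $P^{\circ}$, holds at $\vec x$ exactly when it holds
at $v(\vec x)$ in $K/{\approx}$. We conclude with Proposition \ref{model}. \qed
\end{proof}

\section{Expressing arbitrary axioms}

The rules $P(\vec x) \lra P^{\circ}(\vec x)$ would prove the axioms, but they
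could prove more, as they describe one particular model. We use this model only
as a fallback.

\begin{definition}
Let $\T$ be any theory. Skolemize it, so that its axioms $A_i$ have the form
required in the previous section, and let $\LL$ be the resulting language. Take
a new copy $P'$ of each predicate symbol $P$ of $\LL$, and write $B'$ for the
proposition $B$ with each $P$ replaced by $P'$. Take also a constant $a_i$ for
each axiom and a unary predicate symbol $\Ax$, and write $G$ for $\forall
z~\Ax(z)$. The system $\R(\T)$ consists of $\R_{\HH(\T)}$, the rules
(\ref{szero})--(\ref{val}) and the rules
\begin{align}
\Ax(a_i) &\lra A_i' \label{ax}\\
P(\vec x) &\lra (G \wedge P'(\vec x)) \vee (\neg G \wedge P^{\circ}(\vec x))
\label{low}
\end{align}
\end{definition}

When $\T$ and its language are finite, $\R(\T)$ is finite and can be computed
from $\T$.

\begin{theorem}\label{main}
For every theory $\T$, the system $\R(\T)$ is confluent and presents $\T$.
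Moreover, the following are equivalent:
\begin{enumerate}
\item $\T$ is consistent,
\item $\R(\T)$ is well-founded,
\item $\R(\T)$ terminates,
\item proofs normalize modulo $\R(\T)$,
\item cut is admissible modulo $\R(\T)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Skolemization is conservative, so we may assume that $\T$ is already
skolemized. The system is non overlapping, hence confluent.

{\em Well-foundedness.} Arrange the predicate symbols in levels, from bottom to
top: $\Run$; then $\approx$ and $\Thm$; $S$; $\prec$; $\Val$; the $P'$; $\Ax$;
the symbols of $\LL$. No call goes up. A call from $S$ to $S$, or from $\Val$
to $\Val$, decreases the size of the first argument, and a call from $\prec$ to
$\prec$ decreases that of the second. The only other calls that stay on a level
are those from $\Run$ to $\Run$. So $\R(\T)$ is well-founded as soon as there
is no infinite sequence of calls between $\Run$ atoms. By Propositions
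\ref{cons} and \ref{horn}, the first statement thus implies the second. By
Proposition \ref{wf}, it implies the three others.

{\em The axioms are provable.} A model of $\R(\T)$ satisfies $\HH(\T)$, by
Proposition \ref{horn}. If $G$ is true in it, then the $A_i'$ hold by
(\ref{ax}), and each $P$ coincides with $P'$ by (\ref{low}). If $G$ is false,
then each $P$ coincides with $P^{\circ}$, and Proposition \ref{default}
applies. In both cases the $A_i$ hold.

{\em Nothing more is provable.} Let $A$ be a closed proposition of $\LL$ that
is not provable in $\T$, and let $\M$ be a countable model of $\T$ and $\neg
A$. Interpret the new function symbols arbitrarily in $\M$. Let $h$ be the
evaluation of terms under a valuation that maps the variables onto $\M$. As
$\T$ is consistent, $\R(\T)$ is well-founded. By Proposition \ref{wf}, it has a
model on the terms in which $P'(\vec t)$ has the value $P^{\M}(h(\vec t))$ and
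all the other irreducible atoms are true.

The map $h$ is onto and commutes with the function symbols. Hence, by induction
on a proposition $B$ of $\LL$, $B'$ holds at $\vec t$ in this model exactly
when $B$ holds at $h(\vec t)$ in $\M$. In particular the $A_i'$ are true. So
every atom $\Ax(t)$ is true, $G$ is true, and each $P$ coincides with $P'$.
Thus $A$ is false in a model of $\R(\T)$.

{\em The inconsistent case.} If $\T$ is inconsistent, then $\vdash \bot$ is
provable modulo $\R(\T)$. It has no cut free proof, so cut is not admissible
and $\R(\T)$ is not well-founded. There is then an infinite sequence of calls
between $\Run$ atoms. As (\ref{check}) and (\ref{liar}) contain no quantifier,
it gives an infinite rewriting sequence. Finally, $\HH(\T)$ is inconsistent, by
Proposition \ref{horn}. An inconsistent set of Horn clauses has a constructive
refutation, so the same proposition gives a proof-term of $\bot$ in the empty
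context. It has no normal form, because a normal proof in the empty context
ends with an introduction. \qed
\end{proof}

\begin{corollary}\label{finite}
Every consistent recursively enumerable theory in a finite language is
presented by a finite, confluent and terminating rewrite system, for which
proofs normalize and cut is admissible.
\end{corollary}

\begin{proof}
We use a theorem of Kleene \cite{Kleene} and Craig and Vaught
\cite{CraigVaught}: in logic with identity, a recursively enumerable theory in
a finite language that has only infinite models has a finitely axiomatized
conservative extension.

Add to $\T$ a new identity symbol and axioms stating that there are infinitely
many objects. This extension is conservative since, as in the proof above, a
countable model can be pulled back to the infinite set of terms. Take a
finitely axiomatized conservative extension of it, add the finitely many
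equality axioms for its language, and apply Theorem \ref{main}. \qed
\end{proof}

\begin{example}
If Zermelo-Fraenkel set theory is consistent, then it has a presentation of
this kind, with or without the axiom of choice. No stronger assumption, such as
the existence of an $\omega$-model, is needed. For instance, the corollary also
applies to Peano arithmetic extended with the negation of its own consistency
statement.
\end{example}

\section{Keeping the language}

We now forbid new symbols. Termination of rewriting is lost at once. In the
language with a single unary predicate symbol $P$, a terminating system can
only rewrite $P(x)$ to propositions without atoms, and so it cannot present
$\exists x~P(x)$. We examine what is left if we give up termination.

\subsection{Admissibility of cut}

\begin{theorem}\label{same}
Let $\LL$ be a finite language without function symbols or constants. A theory
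in $\LL$ is presented by a confluent system in $\LL$ for which cut is
admissible if and only if it is consistent and finitely axiomatizable. These
two conditions are sufficient in any language.
\end{theorem}

\begin{proof}
{\em Sufficiency.} Let $T$ be the conjunction of the axioms. For each predicate
symbol we take the rule
$$P(\vec x) \lra (P(\vec x) \wedge T) \vee (\neg P(\vec x) \wedge \neg T)$$
The system is non overlapping, and every model of $T$ is a model of it. It
remains to find a cut free proof, modulo these rules, of any sequent $\Gamma
\vdash \Delta$ that follows from $T$. We claim that, for all $\Gamma'$ and
$\Delta'$, either
\begin{itemize}
\item[(i)] $\Gamma, \Gamma' \vdash \Delta', \Delta$ has a cut free proof, or
\item[(ii)] in every structure and under every valuation, all the propositions
of $\Gamma'$ are true and all those of $\Delta'$ are false.
\end{itemize}
This is enough. For $\Gamma' = \Gamma$ and $\Delta' = \Delta$, case (ii) is
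excluded because $T$ has a model, and we conclude by contraction.

We prove the claim by induction on the size of $\Gamma', \Delta'$. If both are
empty, (ii) holds. Suppose that one of their members is an atom $Q$. Duplicate
it by contraction, rewrite one copy and decompose the result. On either side,
and up to weakening, this leaves the two sequents $Q \vdash Q$ and $T, \Gamma
\vdash \Delta$. The second has a cut free proof in pure logic, by Gentzen's
theorem, so (i) holds. Otherwise, apply to one member of $\Gamma', \Delta'$ the
rule for its main symbol, using a fresh variable for any quantifier and a
weakening for $\bot$ on the right. If all the premises satisfy (i), so does the
conclusion. If one premise satisfies (ii), so does the conclusion.

{\em Necessity.} Consistency follows from the admissibility of cut. Let
$\equiv$ be the congruence generated by a confluent system in $\LL$. By
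confluence, two congruent non atomic propositions have the same main symbol and
congruent immediate sub-formulas. Up to renaming there are finitely many atoms.
For each of them that is congruent to a non atomic proposition, choose one such
proposition. Let $X$ be the closure, under substitution of variables for
variables, of the set formed with the atoms and the sub-formulas of the chosen
propositions. Let $\Sigma$ be the set of the universal closures of the
propositions $C \Leftrightarrow Q$, where $C \in X$, $Q$ is atomic and $C
\equiv Q$. Up to renaming $\Sigma$ is finite, and its members are provable
modulo the system.

We show by induction on $B$ that, if $C \in X$ and $C \equiv B$, then $\Sigma$
proves $C \Leftrightarrow B$. If $B$ is atomic, this is the definition of
$\Sigma$. If it is not, we may assume that $C$ is not atomic either. Indeed, an
atom congruent to $B$ is congruent to a non atomic element of $X$, and their
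equivalence is in $\Sigma$. We then apply the induction hypothesis to the
immediate sub-formulas. In particular, $\Sigma$ proves $P \Leftrightarrow A$
for each rule $P \lra A$, so it axiomatizes the theory. \qed
\end{proof}

The argument for finite axiomatizability uses confluence only. If
Zermelo-Fraenkel set theory is consistent, it is not finitely axiomatizable
\cite{Montague}. So it has no confluent presentation at all in its own
language.

\subsection{Normalization}

Normalization can fail for a finite theory, even in the polarized setting of
\cite{Dowek}. Recall that a negative rule $P \lra A$ stands there for the axiom
$P \Rightarrow A$ and a positive one for $A \Rightarrow P$. The relations
$\lra_-$ and $\lra_+$, which we take reflexive and transitive, are exchanged on
the left of an implication.

In this subsection the language has a single symbol, the unary predicate symbol
$P$. We fix a polarized system such that $\lra_-$ and $\lra_+$ commute and such
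that $\exists x~P(x)$ and $\exists x~\neg P(x)$ are provable.

Write $C \leq D$ if $C \lra_- E \lla_+ D$ for some $E$. This relation is stable
under substitution, and it is transitive by commutation. If $C \leq D$ and
neither is atomic, they have the same main symbol. Their immediate sub-formulas
are then related in the same direction, except for the premises of
implications, where the direction is reversed.

\begin{proposition}\label{path}
There are propositions $A \leq P(x) \leq B$, with no free variable other than
$x$, and a path along which $A$ and $B$ have the same connectors and
quantifiers, that leads to a negative occurrence of an atom $P(z)$ in $A$ and
of an atom $P(z')$ in $B$, with $P(z') \leq P(z)$.
\end{proposition}

\begin{proof}
For $i \in \{0,1\}$, let $C[i]$ be the value of $C$ in the structure with one
element where $P$ has the value $i$. Neither structure satisfies the rules. So
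there is a positive rule $P(x) \lra A$ with $A[0] = 1$, and a negative rule
$P(x) \lra B$ with $B[1] = 0$. Choose $A$ of minimal size among all
propositions such that $A[0] = 1$ and $A \leq Q$ for some atom $Q$. Choose $B$
of minimal size among those such that $B[1] = 0$ and $Q \leq B$ for some atom
$Q$. After substituting $x$ for all free variables, we have $A \leq P(x) \leq
B$.

Suppose that $C \leq D$, $C[i] = 1$, $D[j] = 0$ and that neither proposition is
atomic. By inspection of their main symbol, they have corresponding immediate
sub-formulas $C'$ and $D'$ such that either
\begin{itemize}
\item $C' \leq D'$, $C'[i] = 1$ and $D'[j] = 0$, at a positive position, or
\item $D' \leq C'$, $D'[j] = 1$ and $C'[i] = 0$, on the left of an implication.
\end{itemize}
We can repeat this descent until one of the two propositions is atomic. If $i =
j = 0$, the atom must be the greater one, and the other is a proper sub-formula
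of $C$ or $D$ that competes with $A$. Hence $C$ or $D$ is strictly larger than
$A$ in size. In the same way, if $i = j = 1$, then $C$ or $D$ is strictly
larger than $B$.

Now descend from $A \leq B$, with $i = 0$ and $j = 1$, to sub-formulas $A^*$
and $B^*$, one of which is atomic. At a positive position we would have $A^*[0]
= 1$ and $B^*[1] = 0$, and neither could be an atom. So the position is
negative, $B^* \leq A^*$, $B^*[1] = 1$ and $A^*[0] = 0$. If $B^* = P(y)$ and
$A^*$ is not atomic, then $[y/x]A \leq A^*$ contradicts the case $i = j = 0$.
If $A^* = P(y)$ and $B^*$ is not atomic, then $B^* \leq [y/x]B$ contradicts the
case $i = j = 1$. So both are atomic. \qed
\end{proof}

It is known since Mendler \cite{Mendler} that a negative occurrence in a
recursive type allows a self-application. Here the variable of the atom may
change along the path, so the argument has to be copied before it is passed.

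\begin{theorem}\label{counter}
If a polarized system presents the theory $\exists x~P(x)$, $\exists x~\neg
P(x)$ in its own language, and if $\lra_-$ and $\lra_+$ commute, then some
proof-term is not strongly normalizable.
\end{theorem}

\begin{proof}
Take $A$, $B$ and a path of length $n$ as in Proposition \ref{path}. We name
the variables bound along the path alike in $A$ and $B$, distinct from each
other and from $x$. Let $d$ be a proof variable for $\bot$, so that $\bullet =
\delta_{\bot}(d)$ proves any proposition. If $\pi$ proves $C$ and $C \leq D$,
then $((\lambda \alpha~\alpha)~\pi)$ proves $D$ and reduces to $\pi$. We omit
these redexes, since restoring them preserves the existence of an infinite
reduction.

Given proof-terms $t$ and $g$, we define $N_k$, $E_k(u)$ and $C_k(u)$ for $k$
going from $n$ down to $0$. We start with
$$N_n = t \qquad\quad E_n(u) = (g~u) \qquad\quad C_n(u) = u$$
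and continue as in figure \ref{terms}, according to the step that the path
takes at depth $k$. There, a prime stands for the index $k+1$, and the steps to
the right of $\wedge$ and $\vee$ are symmetric to those shown.

\begin{figure}
\small
$$\begin{array}{l@{\quad}l@{\quad}l@{\quad}l}
\mbox{step} & N_k & E_k(u) & C_k(u)\\ \hline
\mbox{left of } \wedge & \langle N', \bullet \rangle & E'(\fst(u)) &
\langle C'(\fst(u)), \bullet \rangle\\
\mbox{left of } \vee & i(N') & \delta(u, \alpha\,E'(\alpha), \beta\,d) &
\delta(u, \alpha\,i(C'(\alpha)), \beta\,\bullet)\\
\mbox{right of } \Rightarrow & \lambda \alpha~N' & E'((u~\bullet)) &
\lambda \alpha~C'((u~\bullet))\\
\mbox{left of } \Rightarrow & \lambda \alpha~(\bullet~E'(\alpha)) &
(\bullet~(u~N')) & \lambda \alpha~(\bullet~(u~C'(\alpha)))\\
\forall y & \lambda y~N' & E'((u~y)) & \lambda y~C'((u~y))\\
\exists y & \langle y, N' \rangle & \delta_{\exists}(u, y \alpha\,E'(\alpha)) &
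\delta_{\exists}(u, y \alpha\,\langle y, C'(\alpha) \rangle)
\end{array}$$
\caption{Building, using and copying a proof along a path}
\label{terms}
\end{figure}

{\em Typing.} The path goes an odd number of times to the left of an
implication. So $N_0$ involves $g$ but not $t$, and $E_0$ involves $t$ but not
$g$. By induction along the path, we have the following.
\begin{itemize}
\item If $g$ proves $\neg P(z)$, then $N_0$ proves $A$.
\item If $t$ proves $P(z')$, then $E_0$ turns a proof of $B$ into a proof of
$\bot$.
\item If $D$ and $D'$ agree with $A$ along the path, and each of their two
final atoms is $\leq$ the other, then $C_0$ turns a proof of $D$ into a proof
of $D'$.
\end{itemize}
Let $\gamma$ be a proof variable for $P(x)$, hence a proof of $B$. We claim
that $C_0(\gamma)$ proves $P(z')$. If $z = z' = x$, it proves $A$, hence
$P(x)$. Otherwise, let $w$ be a fresh variable. If $z = z'$, this variable is
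bound, and the final atoms of $B$ and $[w/x]A$ are equal. If $z \neq z'$, any
two atoms are related by $\leq$, by substitution in $P(z') \leq P(z)$. In both
cases $C_0(\gamma)$ proves $[w/x]A$, hence $P(w)$, and we substitute $z'$ for
$w$.

Thus $\Delta = \lambda x~\lambda \gamma~E_0(\gamma)$, with $t = C_0(\gamma)$,
proves $\forall x~\neg P(x)$. The term $\omega_0 = N_0$, with $g = (\Delta~z)$,
proves $A$ and hence $P(x)$. So $(\Delta~x~\omega_0)$ is a proof-term in the
context $d : \bot$.

{\em Reduction.} First-order terms have no influence on which reductions are
possible, so from now on we identify them all. Put $\omega_{m+1} =
C_0(\omega_m)$. Fix $m$, and take $t = \omega_{m+1}$ and $g = (\Delta~x)$. Let
$\Omega$ be the set of the terms, typed or not, that reduce in zero or more
steps to a term containing $(\Delta~x~\omega_{m+1})$. Let $X_n$ be the set of
those that reduce to $\omega_{m+1}$. For $k < n$, we let $u \in X_k$ mean,
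according to the step,
\begin{itemize}
\item (left of $\wedge$) $\fst(u) \in X_{k+1}$,
\item (left of $\vee$) $u$ reduces to $i(v)$ for some $v \in X_{k+1}$,
\item (right of $\Rightarrow$) $(u~\bullet) \in X_{k+1}$,
\item (left of $\Rightarrow$) $(u~v) \in \Omega$ for all $v \in X_{k+1}$,
\item ($\forall y$) $(u~y) \in X_{k+1}$,
\item ($\exists y$) $u$ reduces to $\langle y,v \rangle$ for some $v \in X_{k+1}$.
\end{itemize}
Each of these sets contains a term as soon as it contains one of its reducts,
and $\Omega$ contains a term as soon as it contains one of its sub-terms. A
downward induction on $k$ now shows that $N_k \in X_k$ and that, for all $u \in
X_k$, we have $E_k(u) \in \Omega$ and $C_k(u) \in X_k$. This is immediate for
$k = n$. For a step to the left of an implication, let $v \in X_{k+1}$. Then
$(N_k~v)$ reduces to a term containing $E'(v)$, the term $E_k(u)$ contains
$(u~N')$, and $(C_k(u)~v)$ reduces to a term containing $(u~C'(v))$. These
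three sub-terms are in $\Omega$, by the induction hypothesis and the definition
of $X_k$. For the other steps, we reduce $u$ to an introduction in the cases of
$\vee$ and $\exists$, contract the redex formed by the connector when there is
one, and apply the induction hypothesis.

Hence $\omega_0, \dots, \omega_m$ are in $X_0$, and $E_0(\omega_m) \in \Omega$.
But $(\Delta~x~\omega_m)$ reduces in two steps to $E_0(\omega_m)$. So, for
every $m$, the term $(\Delta~x~\omega_m)$ reduces in at least two steps to a
term containing $(\Delta~x~\omega_{m+1})$. This gives an infinite reduction
from $(\Delta~x~\omega_0)$. \qed
\end{proof}

\section*{Conclusion}

For classical theories in countable languages, and up to conservative
extension, consistency is equivalent to the existence of a presentation with
normalization and cut elimination. Polarities are never needed, and rewriting
can always be made confluent and terminating. New symbols, on the other hand,
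are needed: by Theorem \ref{counter}, the normalization result of \cite{Dowek}
does not carry over to predicate logic if the language is kept fixed.

It was suggested in \cite{Dowek} that a method turning axioms into rules could
only be partial, because it seems to require a test of consistency. On finite
theories, the map $\T \mapsto \R(\T)$ is total and computable, and it performs
no such test. What is undecidable is whether its output terminates. We do not
claim that these rules make proof search efficient, and presentations designed
for a particular theory keep their interest.

As in \cite{Dowek}, the equivalence between the rules and the axioms is
classical. Consistency is not sufficient for a constructive equivalence, since
normalization implies the disjunction property, which the theory $P \vee Q$
lacks. Partial results are given in \cite{Burel09}, and we do not characterize
the constructive theories that have a normalizing presentation. We also leave
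open which infinitely axiomatized theories can be presented in their own
language by commuting polarized rules, when only the admissibility of cut is
required.

\end{document}
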